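# Exact spectrum of the $1^{--}$ P-wave charmoniumlike and bottomoniumlike tetraquark Hamiltonian with mass-dependent confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $1^{--}$ P-wave $qQ\bar q\bar Q$ spectrum is determined analytically in a constituent quark model with a color-additive Cornell potential and flavor-dependent string tensions $A_{ij}$. This model has been used to predict a lowest vector tetraquark near 4.15 GeV. We prove that its Hamiltonian is bounded below if and only if $A_{qq}+A_{QQ}=2A_{qQ}$. The published parameters violate this condition, and the exact $1^{--}$ spectrum is the whole real line for both charm and bottom. In a complete oscillator basis with $N$ quanta, every level diverges as $-\sqrt N$, with a coefficient obtained in closed form. A cutoff on the diquark orbital momentum makes the spectrum discrete and produces a real-scaling plateau for every level, even when the tension is flavor independent. A parameter-free four-body term restores stability without changing any meson mass. With pair forces alone, all color-singlet systems are stable only if the tension is flavor independent. The $\omega\chi_J$ decay weights are given for all three total quark spins.

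## I. Introduction

Electron-positron annihilation has revealed more vector states than the quarkonium picture easily accommodates. The $Y(4230)$, $Y(4360)$ and $Y(4660)$ appear in $\pi^+\pi^-J/\psi$ and $\pi^+\pi^-\psi(2S)$ [1,2]. BESIII has reported the $Y(4544)$ in $\omega\chi_{c1}$ [3], and Belle and Belle II have measured $\Upsilon(10753)\to\omega\chi_{bJ}$ [4]. Unquenched quarkonia, hybrids, molecules and compact tetraquarks have all been proposed; see Ref. [5] for a recent review.

Zhao *et al.* [6] studied the tetraquark option in a four-body quark model with the mass-dependent string tension of Ref. [7]. They obtained discrete levels starting at 4141 MeV for charm and 10504 MeV for bottom, and assigned several of them to the observed states. They included no explicit two-meson channels and tested the levels by real scaling. Flavor-dependent tensions are also used in other tetraquark calculations [8].

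Some difficulties of such models are known. Greenberg and Lipkin [9] discussed the inverse-power van der Waals forces of color-additive confinement. They also showed that the Hamiltonian is unbounded below for total colors other than the singlet, triplet and antitriplet. Richard, Valcarce and Vijande [10] stressed that variational energies above threshold sink as the basis grows, and that real scaling is sensitive to the trial space. Numerical studies show that bound states and resonances depend on which Jacobi configurations are retained [11,12].

In this work we treat the Hamiltonian of Ref. [6] without truncation. We find an instability in the *color-singlet* sector, with a force that does not decrease with distance. To our knowledge, this instability, the resulting spectrum and the necessary and sufficient condition for avoiding it have not been given before. We also prove why the truncated calculation looks stable.

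Section II sets up the model and a decomposition of its confining potential. Section III states the results and discusses the Y states, and Sec. IV summarizes. The longer proofs are in the Appendices. All numbers are either quoted or obtained by substituting published parameters into closed formulas.

## II. Theoretical model

### A. Quark configurations and bases

The particles are $q_1Q_2\bar q_3\bar Q_4$, with light mass $m$ and heavy mass $M$. Define

$$g_{ij}=-\tfrac3{16}\vec\lambda_i\cdot\vec\lambda_j=-\tfrac34\,t_i\cdot t_j ,$$

where the $t_i$ are the color generators. On the two-dimensional singlet space, $g_{12}=g_{34}$, $g_{13}=g_{24}$, $g_{14}=g_{23}$ and $g_{12}+g_{13}+g_{14}=1$.

We use the basis $|1\rangle=|(14)_1(23)_1\rangle$, $|8\rangle=|(14)_8(23)_8\rangle$. The hidden-flavor singlet is $|1'\rangle=|(13)_1(24)_1\rangle=\frac13|1\rangle+\frac{\sqrt8}3|8\rangle$. A quark-antiquark pair has $g=1$ in the singlet and $g=-\frac18$ in the octet, so

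$$g_{14}=\begin{pmatrix}1&0\\0&-\frac18\end{pmatrix},\quad
g_{13}=\begin{pmatrix}0&\frac{\sqrt2}4\\ \frac{\sqrt2}4&\frac78\end{pmatrix},\quad
g_{12}=\begin{pmatrix}0&-\frac{\sqrt2}4\\ -\frac{\sqrt2}4&\frac14\end{pmatrix}.\tag1$$

Charge conjugation $C$ exchanges the positions and spins $1\leftrightarrow3$, $2\leftrightarrow4$, and fixes both color states. We write $\mathcal H_S$ for the sector with $J^{PC}=1^{--}$, total orbital momentum $L=1$ and total quark spin $S=0,1,2$. Reference [6] considered $S=0$ and $S=2$.

With $u=m/(m+M)$ and $v=1-u$, the Jacobi coordinates are

$$\mathbf x_1=\frac{\mathbf r_1-\mathbf r_2}{\sqrt2},\quad
\mathbf x_2=\frac{\mathbf r_3-\mathbf r_4}{\sqrt2},\quad
\mathbf x_3=u(\mathbf r_1-\mathbf r_3)+v(\mathbf r_2-\mathbf r_4).\tag2$$

Their orbital momenta are $l_1,l_2,l_3$. Put $\xi=(\mathbf x_1/\ell_1,\mathbf x_2/\ell_1,\mathbf x_3/\ell_3)\in\mathbb R^9$. Harmonic oscillator (HO) states with $N$ quanta satisfy $-\Delta_\xi+\xi^2=2N+9$. We assume $\ell_3^2\ge2uv\,\ell_1^2$, which covers both equal lengths and equal frequencies.

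Two kinds of bases must be distinguished.

* The **complete basis** contains all HO states of the sector with at most $N$ quanta.
* A **restricted basis with cutoff $l$** keeps only a fixed set of triples $(l_1,l_2,l_3)$, symmetric in $l_1,l_2$, with $l_1\le l$.

The basis of Ref. [6] has $l_1+l_2+l_3=1$. It is therefore restricted, with $l=1$.

### B. Hamiltonian

The operator diagonalized in Ref. [6] is

$$H_0=M_0+T+U+V,\qquad V=\sum_{i<j}g_{ij}A_{ij}r_{ij}.\tag3$$

Here $M_0$ is a constant and $T$ is the internal kinetic energy. The term $U$ contains the color-Coulomb and Gaussian spin-spin interactions. By Hardy's inequality, $\pm U\le\frac12T+\text{const}$.

The spin-orbit term enters Ref. [6] only as a first-order shift of the eigenvalues of $H_0$, and this shift vanishes for $S=0$. Our statements concern $H_0$ and hold for any self-adjoint realization of it.

All tensions are taken positive. Write $A_{13}=A_q$ and $A_{24}=A_Q$, and let $A$ be the tension of the four heavy-light pairs. The key quantity is

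$$\delta=A_q+A_Q-2A.\tag4$$

References [6,7] take $A_{ij}=a+2b\,m_im_j/(m_i+m_j)$, which gives

$$\delta=b\,\frac{(M-m)^2}{M+m}.\tag5$$

The parameters are $a=67413\ \mathrm{MeV}^2$, $b=35$ MeV, $m=420$ MeV, $m_c=1270$ MeV and $m_b=4180$ MeV [7].

Let $s_2=r_{12}+r_{34}$, $s_3=r_{13}+r_{24}$ and $s_4=r_{14}+r_{23}$. The open-flavor, hidden-flavor and diquark string energies are

$$v_o=As_4,\qquad v_h=A_qr_{13}+A_Qr_{24},\qquad v_d=As_2 .$$

Then $V=v_og_{14}+v_hg_{13}+v_dg_{12}$, and Eq. (1) gives

$$8\det V=9v_ov_h-(v_o+v_h-v_d)^2,\qquad 8\operatorname{tr}V=7(v_o+v_h)+2v_d.\tag6$$

### C. Cut decomposition of the confinement

The following construction applies to any number of particles. A *cut* divides the particles into a nonempty proper subset $X$ and its complement. Its color matrix is

$$W_X=\sum_{i\in X,\ j\notin X}g_{ij}A_{ij}.$$

Since $|\mathbf r|=\frac1{2\pi}\int d\hat n\,|\hat n\cdot\mathbf r|$, the distance $r_{ij}$ is the measure of the set of planes that separate $i$ from $j$. This is Crofton's formula, familiar from the theory of cut metrics [13]. Let $w_X\ge0$ be the measure of the planes that produce the cut $X$. Then

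$$r_{ij}=\sum_{X\ \text{separating}\ i,j}w_X,\qquad V=\sum_Xw_XW_X.\tag7$$

**Lemma.** For any color-singlet system, let $U$ consist of Coulomb terms and bounded terms. Then $H_0$ is bounded below if and only if every $W_X$ is positive semidefinite.

*Proof.* If all $W_X\ge0$, then $V\ge0$ by Eq. (7), and $T+U$ is bounded below.

Conversely, suppose $\langle e|W_X|e\rangle<0$ for a singlet vector $e$. Place $X$ at one point and its complement at unit distance, so that $V=W_X$. By continuity, $\langle e|V|e\rangle\le-c<0$ when the particles range over small, mutually disjoint balls near these two points.

Take a smooth wave function with color $e$ supported in these balls, and dilate it by a factor $s$. Its energy is at most $-cs+O(1)$. Removing the center-of-mass energy only lowers it. Antisymmetrization does not change it, because the permuted copies have disjoint supports. ∎

A tetraquark has seven cuts, with matrices

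$$\begin{aligned}
W_1&=W_3=A+(A_q-A)g_{13}, & W_2&=W_4=A+(A_Q-A)g_{13},\\
W_{12}&=(2A+\delta)g_{13}+2Ag_{14}, & W_{13}&=2A(1-g_{13})\ge0,\\
W_{14}&=\begin{pmatrix}0&\frac{\sqrt2}4\delta\\ \frac{\sqrt2}4\delta&D\end{pmatrix}, & D&=\tfrac94A+\tfrac78\delta>0 .
\end{aligned}\tag8$$

The last matrix has determinant $-\delta^2/8$. Its lower eigenvalue is $-\kappa$, where

$$\kappa=\tfrac12\left(\sqrt{D^2+\delta^2/2}-D\right).\tag9$$

Thus the lower potential between two heavy-light clusters falls as $-\kappa R$ at large separation $R$.

The smallest eigenvalue among $W_1,\dots,W_4$ and $W_{12}$ is

$$\tau=\min\left\{A_q,\ A_Q,\ \frac{9A-A_q}8,\ \frac{9A-A_Q}8,\ \frac{7\sigma-3\sqrt{\sigma^2+8\delta^2}}{16}\right\},\tag{10}$$

where $\sigma=4A+\delta$. With $w_0=w_1+w_2+w_3+w_4$, Eq. (7) yields

$$V\ge\tau(w_0+w_{12})-\kappa w_{14},\tag{11}$$

$$s_2=w_0+2w_{13}+2w_{14},\quad s_3=w_0+2w_{12}+2w_{14},\quad s_4=w_0+2w_{12}+2w_{13}.\tag{12}$$

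### D. Two-body strong decay

Consider any transition operator that conserves parity, $L$ and $S$. This includes the rearrangement overlap of Ref. [6] and every term of $H_0$. In the final state $\omega\chi_J$, the relative orbital momentum is $L'=0$ or $2$. It couples with the internal orbital momentum of the $\chi_J$ to $L=1$, while the two pair spins, both equal to one, couple to $S$.

Under $H_0$ the three $\chi_J$ share a radial function. Hence

$$\Gamma_J=\sum_{L'=0,2}P_J^{SL'}\,\gamma_{L'}(p_J),$$

where $p_J$ is the decay momentum and the functions $\gamma_{L'}$ do not depend on $J$. The recoupling probabilities $P_J$ obey

$$\begin{gathered}
P_0+P_1+P_2=1,\qquad P_0=(2S+1)\begin{Bmatrix}1&1&L'\\1&1&S\end{Bmatrix}^2,\\
-2P_0-P_1+P_2=-\tfrac1{16}\,[4-L'(L'+1)]\,S(S+1).
\end{gathered}\tag{13}$$

The second relation is the $9j$ recoupling coefficient with one zero entry. The third evaluates $\langle\mathbf l_\chi\cdot\mathbf s_\chi\rangle$ by the projection theorem. It uses $\mathbf l_\chi\to\frac14[4-L'(L'+1)]\mathbf L$, $\mathbf s_\chi\to\frac12\mathbf S$ and $\mathbf L\cdot\mathbf S=-\frac12S(S+1)$.

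The $6j$ symbol has modulus $\frac13$ for $L'=0$. For $L'=2$ it equals $\frac13,\frac16,\frac1{30}$ at $S=0,1,2$.

## III. Results and discussion

### A. Results

**Theorem 1 (exact spectrum).** The $qQ\bar q\bar Q$ Hamiltonian $H_0$ is bounded below if and only if $\delta=0$. If $\delta\ne0$ and $\tau>0$, the following hold in each sector $\mathcal H_S$, $S=0,1,2$.

(a) The spectrum of $H_0$ is $(-\infty,\infty)$. There is no lowest state and no isolated level.

(b) For every fixed $n$, the $n$th eigenvalue in the complete basis satisfies

$$\lim_{N\to\infty}\frac{E_n(N)}{\sqrt{2N}}=-\kappa\ell,\qquad
\frac1{\ell^2}=\frac1{\ell_1^2}+\frac{(v-u)^2}{\ell_3^2}.\tag{14}$$

The first assertion follows from the Lemma. If $\delta\neq0$, then $\kappa>0$. If $\delta=0$, then $\kappa=0$ and $A_q,A_Q<2A$, so $\tau>0$. Parts (a) and (b) are proved in Appendices A and B.

**Theorem 2 (confinement by truncation).** Suppose that

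$$3\kappa\,(l+1)<(\sqrt2-1)\,\tau.\tag{15}$$

Then $H_0$, projected on the partial waves of a restricted basis with cutoff $l$, is bounded below and has a purely discrete spectrum. As $N\to\infty$, every level converges to a finite limit independent of the HO lengths. The convergence is uniform when the lengths are rescaled over any compact range of positive factors.

The proof is in Appendix C. A flavor-independent tension has $\kappa=0$ and $\tau=A$. In that case Theorem 2 applies to *every* finite cutoff.

Table I lists the constants. Both systems of Ref. [6] satisfy the hypotheses of Theorem 1. They also satisfy Eq. (15), for $l\le85$ in the charm case and $l\le1$ in the bottom case, so Theorem 2 covers the basis used there. The last row shows that the $cs\bar c\bar s$ Hamiltonian of Ref. [8] is unbounded below as well.

**Table I.** Tensions and derived constants, in GeV².

| System | $A_q$ | $A_Q$ | $A$ | $\delta$ | $\tau$ | $\kappa$ |
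|---|---|---|---|---|---|---|
| $qc\bar q\bar c$ [6,7] | 0.08211 | 0.11186 | 0.08951 | 0.01496 | 0.0821 | $1.304\times10^{-4}$ |
| $qb\bar q\bar b$ [6,7] | 0.08211 | 0.21371 | 0.09413 | 0.10757 | 0.0792 | $4.657\times10^{-3}$ |
| $sc\bar s\bar c$ [8] | 0.1350 | 0.1425 | 0.1230 | 0.0315 | 0.1206 | $4.07\times10^{-4}$ |

Solving Eq. (13) gives the decay weights in Table II. The S-wave patterns are known from heavy-quark spin symmetry for quarkonia and molecules [14,15]. Here they are matched to the tetraquark spin sectors and completed by the D wave.

**Table II.** Weights $(P_0,P_1,P_2)$ for decay to $\omega\chi_J$.

| $S$ | $L'=0$ | $L'=2$ |
|---|---|---|
| 0 | $(1,3,5)/9$ | $(1,3,5)/9$ |
| 1 | $(4,3,5)/12$ | $(1,3,8)/12$ |
| 2 | $(20,15,1)/36$ | $(1,21,158)/180$ |

### B. The 4.15 GeV level, Y(4230), Y(4360) and Y(4660)

The levels assigned to these states in Ref. [6] approximate eigenvalues of a projected operator. That operator confines because the projection excludes two well-separated mesons. By Theorem 2, each of its levels develops a real-scaling plateau as $N$ grows, whether or not $H_0$ has a resonance nearby. Such plateaus therefore cannot establish a resonance.

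The instability itself is weak for charm: $\kappa=0.66$ MeV/fm, compared with $23.6$ MeV/fm for bottom. However, states below 4141 MeV already exist at hadronic size, as the standard threshold argument [10] shows.

By Eq. (1), all interactions between the pairs $(14)$ and $(23)$ have zero expectation in the color state $|1\rangle$. Take two ground-state $D$ mesons with relative wave function $R\,Y_{1m}(\hat R)e^{-\beta^2R^2/2}$. This state belongs to $\mathcal H_0$, and

$$\langle H_0\rangle=\Sigma+\frac{25}{4(m+M)\langle R^2\rangle},\tag{16}$$

where $\Sigma$ is the $D\bar D$ threshold of the model.

The model $D$ mass is 1906 MeV [6]. Thus $\Sigma=3812$ MeV if $M_0$ is built from the heavy-light spin averages of Ref. [7]. It is 201 MeV lower if the $c\bar c$ and $q\bar q$ averages are used. At an rms separation of 1 fm, Eq. (16) gives at most 3956 MeV in either case.

Reference [6] also concluded that the $\eta J/\psi$ signals of $Y(4230)$ and $Y(4360)$ do not fit its tetraquark picture. That final state has total quark spin one, so its coupling vanishes identically for $S=0,2$. This selection rule does not apply to the omitted sector $\mathcal H_1$.

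### C. Y(4544) and $\Upsilon(10753)$

An $S=2$ state has $s_{13}=s_{24}=1$ with probability one. Its $\omega\chi_J$ spin factors are therefore those of Table II, rather than zero as stated in Ref. [6].

The entry $S=2$, $L'=0$ is the only one that favors $\chi_1$ over $\chi_2$. BESIII sees $Y(4544)$ in $\omega\chi_{c1}$, while a single resonance at 4414 MeV describes $\omega\chi_{c2}$ [3]. If $Y(4544)$ is a P-wave tetraquark of definite $S$, this suggests $S=2$ instead of the proposed $S=0$.

At 10.745 GeV the S-wave phase-space ratio is $p_1/p_2\simeq1.18$. Taking $\gamma_0\propto p$ and neglecting the D wave gives $\sigma(\omega\chi_{b1})/\sigma(\omega\chi_{b2})\simeq0.71$ for $S=0,1$, and about 18 for $S=2$. The measured value is $1.5^{+0.5}_{-0.4}\pm0.2$ [4]. Under these assumptions pure $S=2$ is strongly disfavored, while $S=0$ and $S=1$ lie within two standard deviations.

### D. Restoring stability

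Refitting the diquark tensions cannot remove the instability. For arbitrary $A_{12}$ and $A_{34}$, Eq. (6) holds with $v_d=A_{12}r_{12}+A_{34}r_{34}$. Requiring $\det V\ge0$ where $v_o=0$ gives $A_{12}+A_{34}=A_q+A_Q$. Requiring it where $v_h=0$ gives $A_{12}+A_{34}=2A$. Together these force $\delta=0$, a condition on the meson tensions alone.

A four-body term does remove it.

**Theorem 3 (a stable Hamiltonian with the same mesons).** Let $\tilde v_d$ be the point of the interval $[\,|v_o-v_h|,\ v_o+v_h\,]$ nearest to $v_d$, and set

$$\tilde V=V+(\tilde v_d-v_d)\,g_{12}.\tag{17}$$

Let $v_<$ and $v_>$ be the smaller and larger of $v_o,v_h$. For any positive tensions, the lower eigenvalue of $\tilde V$ obeys

$$0\le v_<\,\frac{9v_>-4v_<}{9(v_>+v_<)}\le\tilde V_-\le v_<.\tag{18}$$

Hence $M_0+T+U+\tilde V$ is bounded below. When two mesons separate in either channel, $\tilde V_-$ tends to the sum of their original confining potentials, and its eigenvector tends to their singlet-singlet state. For equal tensions, $\tilde V=V$.

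*Proof.* By construction, $0\le v_o+v_h-\tilde v_d\le2v_<$. Equation (6) then gives

$$8\det\tilde V\ge9v_<v_>-4v_<^2\ge0,\qquad 0<8\operatorname{tr}\tilde V\le9(v_<+v_>).$$

The lower bound follows from $\tilde V_-\ge\det\tilde V/\operatorname{tr}\tilde V$. The upper bound follows from $\langle1|\tilde V|1\rangle=v_o$ and $\langle1'|\tilde V|1'\rangle=v_h$.

Separating the mesons sends $v_>\to\infty$ at fixed $v_<$, so $\tilde V_-\to v_<$. The upper eigenvalue diverges while the singlet expectation stays fixed, which forces the lower eigenvector to approach that singlet.

Finally, Eq. (12) shows that $s_2,s_3,s_4$ satisfy the triangle inequalities. For equal tensions this gives $\tilde v_d=v_d$. ∎

If only pair forces are allowed, larger systems impose a condition stronger than $\delta=0$.

**Theorem 4 (flavor independence).** Let $A_{ij}>0$ depend only on the flavors of $i$ and $j$. Then $H_0$ is bounded below for every color-singlet system if and only if all tensions are equal.

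*Proof.* Let $t_X=\sum_{i\in X}t_i$. On singlets, the complement $\bar X$ has $t_{\bar X}=-t_X$. For a common tension $A$ this gives $W_X=\frac34A\,t_X^2\ge0$, and the Lemma applies.

Conversely, Theorem 1 requires $A_{fg}=\frac12(A_{ff}+A_{gg})$ for all flavors $f,g$. Hence

$$W_X=\tfrac38\sum_{i\in X}A_{ii}\,t_i\cdot t_X+\tfrac38\sum_{j\in\bar X}A_{jj}\,t_j\cdot t_{\bar X}.$$

Let $X$ contain $k+1$ quarks of flavor $f$ in the color representation $(k+1,0)$ and $k$ antiquarks of flavor $g$ in $(0,k)$, coupled to a triplet. Let $\bar X$ be the conjugate cluster, and couple the two to a singlet.

The Casimir of $(k,0)$ is $k(k+3)/3$. The total color generators of the two groups in $X$ therefore satisfy $t_f\cdot t_X=(k+4)/3$ and $t_g\cdot t_X=-k/3$. It follows that

$$\langle W_X\rangle=\tfrac14\left[(k+4)A_{ff}-kA_{gg}\right].\tag{19}$$

The Lemma requires $A_{gg}/A_{ff}\le1+4/k$ for every $k$. Letting $k\to\infty$, and then exchanging $f$ and $g$, gives $A_{ff}=A_{gg}=A_{fg}$. ∎

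## IV. Summary

The $1^{--}$ P-wave tetraquark Hamiltonian with mass-dependent confinement has been treated without basis truncation. For the published charm and bottom parameters its spectrum is the whole real line, and every complete-basis level diverges according to Eq. (14). The discrete spectrum beginning near 4.15 GeV belongs to a partial-wave projection, in which real-scaling plateaus are automatic.

Stability of the tetraquark Hamiltonian requires $A_{qq}+A_{QQ}=2A_{qQ}$. Stability of all multiquark Hamiltonians with pair forces requires a single tension. For tetraquarks, Eq. (17) keeps a flavor-dependent meson fit and gives a Hamiltonian that is bounded below.

We have not calculated resonance positions or absolute widths. The theorems do not exclude resonances or embedded states near the energies of Ref. [6], nor a tetraquark nature of the Y states. Deciding those questions requires a calculation that includes the two-meson channels.

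## Appendix A: Proof of Theorem 1(a)

We construct approximate eigenfunctions at an arbitrary real energy $E$.

*A regular zero of the potential.* Let $z\in\mathbb R^6$ collect the distances $r_{ij}$. Let $\Omega$ be the set of $z$ that describe nondegenerate tetrahedra. It is open and connected, because the $r_{ij}^2$ are linear coordinates on the convex cone of positive definite $3\times3$ Gram matrices.

The matrix $V(z)$ is linear in $z$, so its lower eigenvalue $V_-(z)$ is concave on $\mathbb R^6$. The two-point configurations with $V=W_1>0$ and $V=W_{14}$ lie in the closure of $\Omega$. Thus $V_-$ takes both signs in $\Omega$, and it vanishes at some $z_0\in\Omega$.

Since $\operatorname{tr}V>0$, the other eigenvalue $\Lambda$ at $z_0$ is positive, and $V_-$ is smooth near $z_0$. Its gradient $F$ there is nonzero. Otherwise concavity would make zero the maximum of $V_-$.

The zero set is therefore five-dimensional near $z_0$. The points fixed by $C$ satisfy $r_{12}=r_{34}$ and $r_{14}=r_{23}$, and form a four-dimensional set. We may thus choose $z_0$ not fixed by $C$.

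Let $e,e'$ be orthonormal eigenvectors of $V(z_0)$ with eigenvalues $0,\Lambda$. By linearity, there is a vector $F'$ such that

$$V(y)\,e=(F\cdot y)\,e+(F'\cdot y)\,e'\qquad\text{for all }y\in\mathbb R^6.\tag{A1}$$

*The local operator.* On functions of $z$,

$$T=-\sum_{\alpha\beta}G_{\alpha\beta}(z)\,\partial_\alpha\partial_\beta-\sum_\alpha\frac{\partial_\alpha}{\mu_\alpha z_\alpha},\qquad
G_{\alpha\beta}=\sum_k\frac{\nabla_kz_\alpha\cdot\nabla_kz_\beta}{2m_k},$$

where $\mu_\alpha$ is the reduced mass of the pair $\alpha$. On $\Omega$ the matrix $G$ is smooth, positive definite and homogeneous of degree zero. Consider

$$h=M_0-\sum_{\alpha\beta}G_{\alpha\beta}(z_0)\,\partial_\alpha\partial_\beta+F\cdot y\quad\text{on }L^2(\mathbb R^6).$$

After a linear change of variables, this is the Hamiltonian of a particle in a nonzero constant field. Such an operator is essentially self-adjoint on $C_0^\infty$ and has spectrum $\mathbb R$ [16,17]. For any $\epsilon>0$ there is therefore an $f\in C_0^\infty(\mathbb R^6)$ with $\|(h-E)f\|<\epsilon\|f\|$.

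*The trial states.* Let $\Xi=[\hat{\mathbf r}_{24}\otimes\phi_S]_{J=1}$, where $\phi_S$ is a four-quark spin function of total spin $S$. For large $s$, put $y=z-sz_0$ and

$$\psi_s=f(y)\left[e-\frac{F'\cdot y}{s\Lambda}\,e'\right]\Xi.\tag{A2}$$

This function is smooth and compactly supported. It has $L=1$, spin $S$ and $J^P=1^-$.

Because $V(z)=sV(z_0)+V(y)$, the second term in the bracket cancels the $e'$ component in Eq. (A1). On the support, all distances are of order $s$. Hence $U$, the derivatives of $\Xi$, the first-order coefficients of $T$, and $G(z)-G(z_0)$ are all $O(1/s)$. Uniformly on the support,

$$(H_0-E)\psi_s=[(h-E)f](y)\,e\,\Xi+O(1/s).$$

The internal volume element is $j(z)\,d^6z$ times the Haar measure on $O(3)$, with $j$ smooth, positive and homogeneous. On the support, $j$ is constant up to a factor $1+O(1/s)$. The orientation average of $|\Xi|^2$ does not depend on $z$. Therefore

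$$\limsup_{s\to\infty}\frac{\|(H_0-E)\psi_s\|}{\|\psi_s\|}\le\epsilon .$$

For large $s$, the functions $\psi_s$ and $C\psi_s$ have disjoint supports. So $(1-C)\psi_s$ lies in $\mathcal H_S$ and obeys the same bound. Since $\epsilon$ is arbitrary, $E$ belongs to the spectrum. ∎

## Appendix B: Proof of Theorem 1(b)

Put $s^2=2N+9$.

*Lower bound.* Equation (2) gives

$$\xi^2=\left(\frac1{2\ell_1^2}-\frac{uv}{\ell_3^2}\right)(r_{12}^2+r_{34}^2)+\frac{u^2r_{13}^2+v^2r_{24}^2+uv\,(r_{14}^2+r_{23}^2)}{\ell_3^2}.\tag{B1}$$

All coefficients are nonnegative. By Eq. (7), each of $r_{12},r_{34},r_{13},r_{24}$ is at least $w_{14}$. Hence $\xi^2\ge w_{14}^2/\ell^2$, and Eq. (11) gives $V\ge-\kappa\ell|\xi|$.

Every normalized state in the span of the basis has $\langle\xi^2\rangle\le s^2$. Since $T+U$ is bounded below,

$$E_n(N)\ge-\kappa\ell s-\text{const}.\tag{B2}$$

*Upper bound.* Consider the configuration $\mathbf r_1=\mathbf r_4$, $\mathbf r_2=\mathbf r_3$, $r_{12}=\ell$. It has $|\xi|=1$ and $V=\ell W_{14}$. Let $e$ now denote the lower eigenvector of $W_{14}$. For any $\epsilon>0$, the conditions

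$$z\in\Omega,\qquad|\xi|<1,\qquad\langle e|V|e\rangle<-\kappa\ell+\epsilon$$

define a nonempty, open, $C$-invariant set.

Choose $n$ nonzero smooth functions $(1-C)f_k(z)\,e\,\Xi$ with disjoint compact supports in this set. For a normalized $\Phi$ in their span, the dilated state $\Phi_s(\xi)=s^{-9/2}\Phi(\xi/s)$ satisfies

$$\langle\Phi_s|H_0|\Phi_s\rangle\le(-\kappa\ell+\epsilon)s+O(1).\tag{B3}$$

It remains to project $\Phi_s$ onto the basis. In the variable $\zeta=\xi/s$, the basis spans the spectral subspace $K\le1$ of

$$K=\zeta^2-s^{-4}\Delta_\zeta .$$

Let $\Pi$ project on $K>1$. It preserves $\mathcal H_S$.

Choose $\rho<1$ larger than the maximum of $\zeta^2$ on the supports. For complex $\nu$ with $|\nu|=\rho$, the function $\Phi^\nu=\Phi/(\nu-\zeta^2)$ is smooth, and

$$(\nu-K)\Phi^\nu=\Phi+s^{-4}\Delta\Phi^\nu .$$

Apply $(\nu-K)^{-1}\Pi$, which is analytic for $|\nu|<1$, and integrate around the circle. The result is

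$$\Pi\Phi=s^{-4}\oint\frac{d\nu}{2\pi i}\,(\nu-K)^{-1}\Pi\,\Delta\Phi^\nu .$$

Since $\|K(\nu-K)^{-1}\Pi\|\le(1-\rho)^{-1}$, we obtain $\|\Pi\Phi\|\le\|K\Pi\Phi\|=O(s^{-4})$.

The oscillator Hamiltonian dominates $H_0$, so $\pm H_0\le c\,s^2K$ for a constant $c$. Also $\langle\Phi|K|\Phi\rangle=O(1)$. Removing $\Pi\Phi$ therefore changes the energy expectation by $O(s^{-2})$, uniformly on the $n$-dimensional span.

The min-max principle and Eq. (B3) now give $E_n(N)\le(-\kappa\ell+\epsilon)s+O(1)$. Together with Eq. (B2), this proves Eq. (14). ∎

## Appendix C: Proof of Theorem 2

Equation (12) gives $s_3+s_4-s_2=w_0+4w_{12}$ and $w_{14}\le s_2/2$. Condition (15) implies $\tau>0$, so Eq. (11) yields

$$V\ge\frac\tau4\,(s_3+s_4-s_2)-\frac\kappa2\,s_2.\tag{C1}$$

Let $\mathbf x=\mathbf r_1-\mathbf r_2$ and $\mathbf y=\mathbf r_3-\mathbf r_4$, with relative angle $\theta$. The triangle inequality gives $s_3\ge|\mathbf x-\mathbf y|$ and $s_4\ge|\mathbf x+\mathbf y|$. Moreover,

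$$|\mathbf x-\mathbf y|^2\,|\mathbf x+\mathbf y|^2=(x^2+y^2)^2-4x^2y^2\cos^2\theta\ge(x^2+y^2)^2\sin^2\theta .$$

Hence $(s_3+s_4)^2\ge2(x^2+y^2)(1+\sin\theta)\ge s_2^2(1+\sin\theta)$. By concavity of the square root,

$$s_3+s_4\ge s_2\left[1+(\sqrt2-1)\sin\theta\right].\tag{C2}$$

Now fix $|\mathbf x_1|$, $\mathbf x_2$ and $\mathbf x_3$, which also fixes $s_2$. Every color-spin component of a restricted wave function is a combination of spherical harmonics in $\hat{\mathbf x}_1$ of degree at most $l$. By the Cauchy-Schwarz inequality and the addition theorem, the probability density of $\hat{\mathbf x}_1$ is at most $(l+1)^2$ times the uniform density.

The region $\sin\theta\le t$ covers a fraction $1-\sqrt{1-t^2}\le t^2$ of the sphere. Therefore

$$\langle\sin\theta\rangle\ge\int_0^{1/(l+1)}\left[1-(l+1)^2t^2\right]dt=\frac2{3(l+1)} .$$

Put $\eta=2(\sqrt2-1)/[3(l+1)]$. Equation (C2) gives $\langle s_3+s_4\rangle\ge(1+\eta)s_2$. Inserting this in Eq. (C1) and integrating over the remaining variables, we find

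$$\langle V\rangle\ge\frac{\tau\eta-2\kappa}{4(1+\eta)}\,\langle s_3+s_4\rangle.\tag{C3}$$

The coefficient is positive exactly when Eq. (15) holds.

We have $s_3\ge|\mathbf x_3|$ and $s_3+s_4\ge s_2=\sqrt2\,(|\mathbf x_1|+|\mathbf x_2|)$. On the restricted space, the quadratic form of $H_0$ plus a large constant is thus equivalent to

$$\|\nabla\psi\|^2+\|(1+|\xi|)^{1/2}\psi\|^2 .$$

The corresponding space embeds compactly in $L^2$ by Rellich's criterion [17]. The projected operator therefore has a purely discrete spectrum, bounded below.

The restricted space is defined by angular quantum numbers alone, so it does not depend on the HO lengths. HO functions of any length are dense in the norm above. Indeed, radial cutoffs preserve the partial waves, and the HO expansion of a compactly supported $H^1$ function converges in the stronger oscillator norm.

By the min-max principle, each finite-basis level decreases to the corresponding eigenvalue of the projected operator. These levels are continuous in the scaling factor and their limit is constant. Dini's theorem then gives uniform convergence on compact ranges. ∎
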